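\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem{ex}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Fol}{\operatorname{Fol}}

\begin{document}

\title[Relative equilibrium states]{Relative equilibrium states: sharp bounds and the Bernoulli property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a factor map on a subshift, an ergodic measure on the image, and a potential whose $n$'th Birkhoff sums vary by at most $\log n+O(1)$ on $n$-cylinders, we show that distinct ergodic relative equilibrium states are relatively orthogonal. The coefficient of $\log n$ cannot be increased. For shifts of finite type, the number of these states, each weighted by the degree of its relative Pinsker factor, is at most the class degree. This bound is attained by measures of maximal relative entropy for every factor map from an irreducible shift of finite type onto an infinite subshift. We also obtain finite bounds beyond finite type, and we prove that for Bowen potentials on shifts of finite type each state is the product of a Bernoulli shift and a finite extension of the base, which answers a question of Yoo.
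\end{abstract}
\maketitle

\section{Introduction}

An irreducible shift of finite type (SFT) $X$ carries exactly one measure of maximal entropy \cite{Parry}, but uniqueness can fail once the image of the measure under a factor map $\pi:X\to Y$ is prescribed. Petersen, Quas and Shin \cite{PQS} proved that two distinct ergodic measures of maximal entropy over an ergodic $\nu$ are \emph{relatively orthogonal}: points drawn from them independently over the same point of $Y$ almost surely never show the same symbol at the same time. Hence the number of such measures is at most the number of preimages of any symbol charged by $\nu$. Allahbakhshi and Quas \cite{AQ} lowered this bound to the \emph{class degree} $c_\nu(\pi)$. Allahbakhshi, Antonioli and Yoo \cite{AAY} extended it to the relative equilibrium states of a potential $\phi$ with the \emph{Bowen property}, which says that the numbers
\[
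V_n(\phi)=\sup\{|S_n\phi(x)-S_n\phi(x')| : x_{[0,n)}=x'_{[0,n)}\},
\qquad S_n\phi=\sum_{k=0}^{n-1}\phi\circ\sigma^k,
\]
are bounded.

We will show that much less is needed. Our hypothesis on the potential is that, for some constant $C$,
\begin{equation}\label{log}
V_n(\phi)\le \log n+C\qquad\text{for all }n\ge1 .
\end{equation}
Under \eqref{log}, Theorem \ref{main} establishes a form of relative orthogonality for an arbitrary subshift on a finite or countable alphabet. It also controls the number $m(\mu)$ of points in a fiber of the relative Pinsker factor of an ergodic relative equilibrium state $\mu$. For an SFT the outcome is
\[
\sum_\mu m(\mu)\le c_\nu(\pi)
\]
(Corollary \ref{sft}). For any subshift on a finite alphabet we get a finite bound, independent of $\pi$ and $\nu$, on the number of states whose entropy exceeds Buzzi's left constraint entropy by a given amount (Corollary \ref{qft}). For instance, a factor map on a $\beta$-shift has only finitely many ergodic measures of maximal entropy over $\nu$, unless every lift of $\nu$ has entropy zero.

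Both the hypothesis and the bound are sharp. The theorem fails for potentials with $V_n\le\log n+(1+\varepsilon)\log\log n+O(1)$ (Example \ref{threshold}), so it holds for the class $V_n\le\alpha\log n+O(1)$ exactly when $\alpha\le 1$. And for \emph{every} factor map from an irreducible SFT onto an infinite subshift there is a fully supported ergodic $\nu$ with exactly $c_\nu(\pi)$ ergodic lifts of maximal entropy (Example \ref{attained}).

For Bowen potentials on SFT's, and in particular for $\phi=0$, we also determine the structure of the measures being counted. Each is the direct product of an $m(\mu)$-point extension of $\nu$ and a Bernoulli shift (Theorem \ref{split}). Yoo \cite{Yoo2} proved that a H\"older potential has a unique relative equilibrium state over a H\"older equilibrium state, and asked whether it is Bernoulli. Corollary \ref{bern} shows that it is when $X$ is mixing, and that it is Bernoulli up to a finite rotation in general.

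Several other results lie close to these. Yoo \cite{Yoo1} introduced multiplicities that sum to the class degree; for finite-to-one maps they coincide with $m(\mu)$. For H\"older potentials on SFT's, Antonioli, Hong and Quas \cite{AHQ} identified the number of relative equilibrium states, counted with Yoo's multiplicities, with the dimension of a leading Oseledets space. Castro and Froyland \cite{CF} proved relative orthogonality and countability for $\phi=0$ on countable Markov shifts, which Corollary \ref{countable} extends. When $Y$ is a point, Pavlov \cite{Pavlov} proved uniqueness of the equilibrium state if $V_n$ has a nondecreasing bound $g(n)$ with $\liminf g(n)/\log n=0$. He noted that Hofbauer's example \cite{Hofbauer} gives nonuniqueness at $(1+\varepsilon)\log n$. To our knowledge, the sufficiency of \eqref{log} is new even in this nonrelative case on a full shift.

Throughout, $X$ is a closed shift-invariant subset of $A^\Z$, where $A$ is finite or countable, and $\cL(X)$ is its language. The map $\pi:X\to Y$ is a $1$-block map into another subshift, and $\phi:X\to\R$ is bounded and Borel. An SFT has a finite alphabet and is taken to be $1$-step. On finite alphabets these normalizations are achieved by recoding, which preserves \eqref{log} and the Bowen property. Logarithms are natural. We use the standard properties of relative entropy freely: the chain rule, ergodic decomposition, Abramov's formula, and the description of the relative Pinsker factor as a relative tail (see \cite{Down,Glasner}).

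\section{Bounding the number of ergodic relative equilibrium states}

In the proof the measure $\nu$ has to be replaced by some of its extensions, so we allow for this from the start. A \emph{base} is an invertible ergodic system $(\Omega,\nu,\theta)$ on a standard probability space, together with a measurable map $y:\Omega\to Y$ satisfying $y\circ\theta=\sigma\circ y$. A \emph{lift} of $\nu$ is a $\theta\times\sigma$-invariant probability measure $\mu=\int\delta_\omega\times\mu_\omega\,d\nu(\omega)$ on $\Omega\times X$ with $\mu_\omega$ carried by $\pi^{-1}y(\omega)$. In the main case $\Omega=Y$, the lifts are just the invariant measures on $X$ that project to $\nu$. Put
\begin{equation}\label{relent}
h(\mu|\nu)=\sup_\alpha\lim_{n\to\infty}\frac1n\int
H_{\mu_\omega}\Big(\bigvee_{k=0}^{n-1}\sigma^{-k}\alpha\Big)\,d\nu(\omega),
\end{equation}
where $\alpha$ runs over the finite Borel partitions of $X$, and put
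\[
F(\mu)=h(\mu|\nu)+\int\phi\,d\mu,\qquad P(\nu)=\sup\{F(\mu):\mu\text{ a lift of }\nu\}.
\]
We always assume that $P(\nu)$ is finite, as it is for factor maps on finite alphabets. A lift with $F(\mu)=P(\nu)$ is a \emph{relative equilibrium state}; when $\phi=0$ it is called \emph{relatively maximal}.

The \emph{relative Pinsker factor} $\Pi(\mu)$ of an ergodic lift $\mu$ is its largest factor that contains $\Omega$ and has zero entropy relative to $\Omega$. By ergodicity, the fiber measures of $\Pi(\mu)$ over $\Omega$ are either uniform on a fixed finite number $m(\mu)$ of points or nonatomic. In the second case we set $m(\mu)=\infty$.

In an SFT, two points can be spliced wherever they share a symbol. The next definition isolates what we need from this property. For $U\subset X$ write $U\times_YU=\{(u^1,u^2)\in U\times U:\pi u^1=\pi u^2\}$.

\begin{defn*}
A Borel set $E\subset X\times_YX$ is a \emph{crossover set} if there are $r\ge0$ and words $b_1,b_2$ of length $r$ with the following property. Suppose that $(\sigma^{t_j}u^1,\sigma^{t_j}u^2)\in E$ and $t_{j+1}-t_j>r$ for all $j\in\Z$, and let $(i_j)$ alternate between $1$ and $2$. Then the sequence $w$ defined by
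\begin{equation}\label{splice}
w_{[t_j,t_{j+1})}=b_{i_j}\,u^{i_j}_{[t_j+r,\,t_{j+1})}\qquad(j\in\Z)
\end{equation}
lies in $X$, and $\pi w=\pi u^1$. A Borel set $U\subset X$ is a \emph{junction} if $U\times_YU$ is a countable union of crossover sets.
\end{defn*}

\begin{thm}\label{main}
Let $\phi$ satisfy \eqref{log}, let $(\Omega,\nu,\theta)$ be a base, and let $U$ be a junction.
\begin{enumerate}
\item[(a)] If $\mu^1$ and $\mu^2$ are mutually singular relative equilibrium states (for example, distinct ergodic ones), then $\mu^1_\omega(U)\,\mu^2_\omega(U)=0$ for $\nu$-a.e.\ $\omega$.
\item[(b)] Only countably many ergodic relative equilibrium states $\mu$ give $\Omega\times U$ positive measure. Each of them has $m(\mu)<\infty$, and, summing over them,
\[
\sum_\mu m(\mu)\,\mu_\omega(U)\le1\qquad\text{for $\nu$-a.e.\ }\omega .
\]
\end{enumerate}
\end{thm}

In the three corollaries below, $\nu$ is an ergodic measure on $\Omega=Y$, the potential satisfies \eqref{log}, and sums run over ergodic relative equilibrium states.

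We first recall the class degree from \cite{AQ}. Let $X$ be an SFT, $W$ a word of $Y$, and $k$ a position in $W$. A preimage $B$ of $W$ is \emph{routable through} the symbol $a$ if some preimage of $W$ with the same first and last symbols as $B$ has $a$ in position $k$. If every preimage is routable through a member of $M\subset A$, then $(W,k,M)$ is a \emph{transition block}. The class degree $c_\nu(\pi)$ is the least value of $|M|$ among transition blocks with $\nu[W]>0$. Its common value for fully supported $\nu$ is denoted $c(\pi)$.

\begin{cor}\label{sft}
If $X$ is an SFT, then $\sum_\mu m(\mu)\le c_\nu(\pi)$.
\end{cor}

\begin{proof}
Take a transition block with $\nu[W]>0$ and $|M|=c_\nu(\pi)$. For $a\in M$ let $U_a$ be the union of the cylinders $[B]$ with $B$ routable through $a$. Given two such words $B^1,B^2$, reroute both through $a$ and exchange their parts after position $k$. This gives a preimage $b_2$ of $W$ that begins like $B^1$ and ends like $B^2$, and a preimage $b_1$ that begins like $B^2$ and ends like $B^1$. With these words, $([B^1]\times[B^2])\cap(X\times_YX)$ is a crossover set. So $U_a$ is a junction.

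Every lift satisfies $\sum_{a\in M}\mu_y(U_a)\ge1$ for a.e.\ $y\in[W]$. Now add the inequalities of Theorem \ref{main}(b) over $a\in M$ at a typical $y\in[W]$.
\end{proof}

\begin{cor}\label{countable}
Let $X$ be a $1$-step Markov shift on a finite or countable alphabet. Distinct ergodic relative equilibrium states are relatively orthogonal in the sense of \cite{PQS}. There are at most countably many of them, each has $m(\mu)<\infty$, and $\sum_\mu m(\mu)\mu[a]\le1$ for every symbol $a$.
\end{cor}

\begin{proof}
Each $[a]\times_Y[a]$ is a crossover set with $r=0$, and the countably many junctions $[a]$ cover $X$.
\end{proof}

Following Buzzi \cite{Buzzi}, call $a_1\dots a_n\in\cL(X)$ a \emph{left constraint} if there is a word $z$ with $a_2\dots a_nz\in\cL(X)$ but $a_1\dots a_nz\notin\cL(X)$. Let $\mathcal C_n$ be the set of left constraints of length $n$, and let $h_{\mathcal C}(X)=\limsup\frac1n\log^+|\mathcal C_n|$. This number is unchanged by higher block recoding. It vanishes for every $\beta$-shift, since there a left constraint must be a prefix of the (infinite) expansion of $1$.

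\begin{cor}\label{qft}
For every subshift $X$ on a finite alphabet and every $\varepsilon>0$ there is a number $N(X,\varepsilon)<\infty$, independent of $\pi$, $\nu$ and $\phi$, such that
\[
\sum_{\mu\,:\,h(\mu)\ge h_{\mathcal C}(X)+\varepsilon}m(\mu)\le N(X,\varepsilon).
\]
\end{cor}

\begin{proof}
Let $\Fol(x)$ be the set of words $z$ such that $x_{[-k,0)}z\in\cL(X)$ for all $k$. Each level set $U=\{\Fol=\mathcal F\}$ is a junction. Indeed, suppose that $\sigma^{t_j}u^i\in U$ for all $i$ and $j$. Then $z\in\mathcal F$ implies $u^i_{[t_j,t_{j+1})}z\in\mathcal F$. Starting from the empty word, we find that all the blocks $w_{[t_j,t_l)}$ of \eqref{splice}, with $r=0$, lie in $\mathcal F\subset\cL(X)$.

The rest is a covering argument of the kind used in \cite{Buzzi}. Put $\gamma=h_{\mathcal C}(X)+\varepsilon/2$. Choose $N\ge4$ so that $|\mathcal C_n|\le e^{\gamma n}$ for $n>N$ and $H(2/N)+(\log|A|)/N<\varepsilon/2$, where $H$ is the binary entropy function. Let
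\[
R=\{x:x_{[-n,0)}\notin\mathcal C_n\text{ for all }n>N\}.
\]
On $R$ the set $\Fol(x)$ depends only on $x_{[-N,0)}$, so $R$ is covered by at most $|A|^N$ junctions. By Theorem \ref{main}(b), we may take $N(X,\varepsilon)=N|A|^N$ once we show that an ergodic $\mu$ with $\mu(R)<1/N$ has $h(\mu)<h_{\mathcal C}(X)+\varepsilon$.

Given such a $\mu$, choose $N'$ so that $R'=\{x:x_{[-n,0)}\notin\mathcal C_n\text{ for }N<n\le N'\}$ still has measure less than $1/N$. With probability tending to $1$ as $k\to\infty$, at most $k/N$ of the points $\sigma^jx$, $0<j\le k$, lie in $R'$. For such an $x$, cut up $x_{[0,k)}$ from the right. When $x_{[0,j)}$ remains and $j\ge N'$, remove the last symbol if $\sigma^jx\in R'$, and otherwise remove a final left constraint of length in $(N,N']$. At most $2k/N$ pieces are removed, so $x_{[0,k)}$ is one of at most $e^{kH(2/N)}e^{\gamma k}|A|^{k/N+N'}$ words. Therefore $h(\mu)\le\gamma+H(2/N)+(\log|A|)/N<h_{\mathcal C}(X)+\varepsilon$.
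\end{proof}

The proof of Theorem \ref{main} rests on two lemmas. The first concerns a change of base.

\begin{lem}\label{base}
Let $\kappa:(\Omega',\nu')\to(\Omega,\nu)$ be an ergodic extension of a base, made into a base by the map $y\circ\kappa$. If $\mu$ is a lift of $\nu$, then the lift of $\nu'$ with fiber measures $\mu_{\kappa z}$ has the same value of $F$. If $\mu'$ is a lift of $\nu'$, then its projection $\mu$ to $\Omega\times X$ has $F(\mu)\ge F(\mu')$. In particular $P(\nu')=P(\nu)$.
\end{lem}

\begin{proof}
The first assertion is immediate from \eqref{relent}. The second follows from \eqref{relent} and the concavity of entropy, since $\mu_\omega$ is an average of the measures $\mu'_z$ with $\kappa z=\omega$.
\end{proof}

By a \emph{joining} we mean a probability measure $\lambda$ on $\Xi=\Omega\times X\times X$, invariant under $T=\theta\times\sigma\times\sigma$, whose two marginals $\lambda^1,\lambda^2$ on $\Omega\times X$ are lifts of $\nu$. We write $\xi=(\omega,u^1,u^2)$ and
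\[
F_2(\lambda)=h(\lambda|\nu)+\int\big(\phi(u^1)+\phi(u^2)\big)\,d\lambda .
\]
Subadditivity of entropy gives $F_2(\lambda)\le F(\lambda^1)+F(\lambda^2)\le2P(\nu)$.

\begin{lem}\label{key}
Assume \eqref{log}. If $\lambda$ is an ergodic joining with $\lambda^1\ne\lambda^2$, and $\lambda(\Omega\times E)>0$ for some crossover set $E$, then $F_2(\lambda)<2P(\nu)$.
\end{lem}

The idea of gaining entropy by random splicing comes from \cite{PQS}. Antonioli \cite{Ant} observed that if changes are rare, the gain outweighs the loss in the potential. From \cite{AAY} we take the use of two complementary splices, driven by an auxiliary process and told apart by ergodic averages. Two further ingredients produce the exact constant. We cut only at times around which the ergodic averages behave well on all scales, so that \emph{each} splice by itself reveals every cut up to a bounded error. And we give a gap of size $k$ between cuts a probability proportional to $1/k$.

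\begin{proof}
\emph{Step 1: good times and constants.}
Let $r,b_1,b_2$ belong to $E$. Shrinking $E$, we may assume that $u^1_{[0,r)}$ and $u^2_{[0,r)}$ are constant on $E$.

The invariant measures $\lambda^1$ and $\lambda^2$ differ on the product of a subset of $\Omega$ and a cylinder on some coordinates $[0,\ell)$. An affine function of the indicator of this product gives a bounded $f(\omega,x)$, depending only on $\omega$ and $x_{[0,\ell)}$, with $\int f\,d\lambda^1=1$ and $\int f\,d\lambda^2=-1$. Thus $f_1(\xi)=f(\omega,u^1)$ and $f_2(\xi)=-f(\omega,u^2)$ both have mean $1$.

Let $G$ be the set of $\xi\in\Omega\times E$ such that
\begin{equation}\label{good}
\Big|\sum_{j\in I}f_i(T^j\xi)-|I|\Big|\le\frac{|I|}4+L
\end{equation}
for $i=1,2$ and for all intervals $I$ of the form $[0,k)$ or $[-k,0)$. By the ergodic theorem we can fix $L$ so that $\rho=\lambda(G)>0$. Fix an integer $K\ge L+2(r+\ell)\|f\|_\infty$ and put $Q=8K+3$. Next fix an integer $\Lambda\ge2$ with
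\begin{equation}\label{Lambda}
\log\log\Lambda>6\log Q+2r\|\phi\|_\infty+C-\log\rho .
\end{equation}
Finally, using the ergodic theorem again, fix $n>\max(8K,r+\ell)$ with
\begin{equation}\label{epsn}
\varepsilon_n:=2\sum_{i=1}^2\lambda\Big\{\sum_{j=0}^{n-1}f_i\circ T^j<0\Big\}\le\frac{\rho}{2\Lambda}.
\end{equation}

\emph{Step 2: the splices.}
Let $q_k=1/(Zk)$ for $2n\le k\le2\Lambda n$, where $Z$ is the normalizing constant. Then
\begin{equation}\label{q}
Z\ge\log\Lambda,\qquad H(q)=\log Z+\sum_kq_k\log k,\qquad \bar k:=\sum_kkq_k\le2\Lambda n .
\end{equation}
Let $\beta$ be the law of the stationary process $s\in\{1,2\}^\Z$ whose maximal constant runs have independent lengths with distribution $q$. Its entropy is $H(q)/\bar k$. It is mixing, because the current symbol and the time left in the current run form an irreducible aperiodic finite Markov chain.

On $\Xi\times\{1,2\}^\Z$, with the measure $\PP=\lambda\times\beta$, define
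\[
\hat T(\xi,s)=(T\xi,\sigma^{1_G(\xi)}s).
\]
The map induced on $G\times\{1,2\}^\Z$ is $T_G\times\sigma$. Hence $\hat T$ is ergodic, and by Abramov's formula its entropy relative to $\Xi$ is $\rho H(q)/\bar k$.

Let $D=\{(\xi,s):\xi\in G,\ s_0\ne s_{-1}\}$ and $p=\PP(D)=\rho/\bar k$. Call $t$ a \emph{cut of type $i$} if $\hat T^t(\xi,s)\in D\cap\{s_0=i\}$. Put $\chi_t=i$ in that case, and $\chi_t=0$ if $t$ is not a cut. Successive cuts $t_j$ are at least $2n$ apart, and their types $i_j$ alternate. Define $w$ by \eqref{splice}, and define $w'$ in the same way with $3-i_j$ in place of $i_j$. The laws $\eta$ of $(\omega,w)$ and $\eta'$ of $(\omega,w')$ are lifts of $\nu$.

In the rest of the proof, $h(\cdot)$ and $h(\cdot\,|\,\cdot)$ denote entropies of factors of $\hat T$, always taken relative to $\Omega$. All of them are finite. Since $\xi$ and $\chi$ determine $s$,
\begin{equation}\label{hchi}
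h(\chi\,|\,u^1,u^2)=pH(q).
\end{equation}

\emph{Step 3: locating the cuts.}
We claim that
\begin{equation}\label{locate}
h(\chi\,|\,w)\le6p\log Q\qquad\text{and}\qquad h(\chi\,|\,w')\le6p\log Q .
\end{equation}
The two proofs differ only by an exchange of types, so we treat $w$. For an interval $I$ put $\Phi I=\sum_{j\in I}f(\theta^j\omega,\sigma^jw)$, a function of $(\omega,w)$. Between a cut of type $i$ and the next cut, the terms $f(\theta^j\omega,\sigma^jw)$ and $f(\theta^j\omega,\sigma^ju^i)$ agree for all but at most $r+\ell$ values of $j$. If $t$ is a cut of type $1$, then $T^t\xi\in G$, and so \eqref{good} gives
\begin{equation}\label{vee}
\big|\Phi[t,t+k)-k\big|\le\frac k4+K,\qquad
\big|\Phi[t-k,t)+k\big|\le\frac k4+K
\end{equation}
for $0\le k\le2n$. For a cut of type $2$ the same holds with $-\Phi$ in place of $\Phi$.

There is at most one cut in $[0,n)$. Suppose that $t$ is such a cut, of type $1$. By \eqref{vee},
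\begin{align*}
\Phi[n,2n)&=\Phi[t,2n)-\Phi[t,n)\ge n/4-2K>0,\\
\Phi[-n,0)&=\Phi[-n,t)-\Phi[0,t)\le-n/4+2K<0 .
\end{align*}
Also $\Phi[0,j)-\Phi[0,t)\ge\frac34|j-t|-K$ for $0\le j<n$. So $t$ is within $2K$ of the first minimizer of $j\mapsto\Phi[0,j)$ on $[0,n)$. For a cut of type $2$ the two signs are reversed, and $t$ is within $2K$ of the first maximizer.

Consider the event
\[
\mathcal A=\{\Phi[-n,0)\cdot\Phi[n,2n)<0\},
\]
which depends only on $(\omega,w)$. We have shown that $\chi_{[0,n)}$ vanishes off $\mathcal A$, and that on $\mathcal A$ it has at most $1+2(4K+1)=Q$ possible values once $(\omega,w)$ is known.

If there is no cut in $[-2n,3n)$, then $w$ agrees with a single $u^i$ on $[-n,2n+\ell)$. In that case $\mathcal A$ forces the sum of $f_i\circ T^j$ over $[-n,0)$ or over $[n,2n)$ to be negative. Hence $\PP(\mathcal A)\le5np+\varepsilon_n$. Since $np\ge\rho/(2\Lambda)$, \eqref{epsn} gives $\PP(\mathcal A)\le6np$. Therefore
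\[
h(\chi\,|\,w)\le\tfrac1nH(\chi_{[0,n)}\,|\,\omega,w)\le\tfrac1n\PP(\mathcal A)\log Q\le6p\log Q .
\]

\emph{Step 4: the gain in entropy.}
The triples $(w,w',\chi)$ and $(u^1,u^2,\chi)$ determine each other, because the blocks overwritten in \eqref{splice} are constant on $E$. By the chain rule and \eqref{hchi},
\begin{align*}
h(w,\chi)+h(w',\chi)&=2h(\chi)+h(w|\chi)+h(w'|\chi)\\
&\ge h(\chi)+h(w,w',\chi)\\
&=h(\chi)+h(u^1,u^2)+pH(q)\\
&\ge h(\lambda|\nu)+2pH(q).
\end{align*}
Subtracting \eqref{locate}, we obtain
\begin{equation}\label{gain}
h(\eta|\nu)+h(\eta'|\nu)\ge h(\lambda|\nu)+2p\big(H(q)-6\log Q\big).
\end{equation}

\emph{Step 5: the loss in the potential.}
Let $\tau$ be the return time to $D$, and let $\psi=\phi(w)+\phi(w')-\phi(u^1)-\phi(u^2)$. On $D$, the points $w,w'$ agree on $[r,\tau)$ with $u^1,u^2$ in some order. By \eqref{log},
\[
\Big|\sum_{j=0}^{\tau-1}\psi\circ\hat T^j\Big|
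\le2\big(2r\|\phi\|_\infty+V_{\tau-r}(\phi)\big)\le2\big(2r\|\phi\|_\infty+C+\log\tau\big).
\]
Conditioned on $D$, the point $\xi$ has law $\lambda(\cdot\,|G)$, and independently the run of $s$ starting at $0$ has length $k$ with probability $q_k$. Given $k$, the time $\tau$ is the $k$'th return time of $\xi$ to $G$, which has mean $k/\rho$ by Kac's formula. Jensen's inequality and \eqref{q} give
\[
\E(\log\tau\,|\,D)\le\sum_kq_k\log(k/\rho)=H(q)-\log Z-\log\rho .
\]
Integrating over the tower above $D$,
\begin{equation}\label{loss}
\int\psi\,d\PP\ge-2p\big(2r\|\phi\|_\infty+C+H(q)-\log Z-\log\rho\big).
\end{equation}
When \eqref{gain} and \eqref{loss} are added, the terms $H(q)$ cancel:
\[
F(\eta)+F(\eta')-F_2(\lambda)\ge2p\big(\log Z-6\log Q-2r\|\phi\|_\infty-C+\log\rho\big).
\]
The right side is positive by \eqref{Lambda} and \eqref{q}, and $F(\eta)+F(\eta')\le2P(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
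(a) The relatively independent joining $\hat\mu=\int\delta_\omega\times\mu^1_\omega\times\mu^2_\omega\,d\nu$ has $F_2(\hat\mu)=F(\mu^1)+F(\mu^2)=2P(\nu)$. Since $\nu$ is ergodic, almost every ergodic component $\lambda$ of $\hat\mu$ is a joining. The values $F_2(\lambda)\le2P(\nu)$ average to $F_2(\hat\mu)$, so almost all of them equal $2P(\nu)$.

Take a Borel set $B$ with $\mu^1(B)=1$ and $\mu^2(B)=0$. Almost every component has $\lambda^1(B)=1$ and $\lambda^2(B)=0$, so its marginals are distinct. By Lemma \ref{key}, $\hat\mu(\Omega\times E)=0$ for each crossover set $E$. Hence
\[
\int\mu^1_\omega(U)\mu^2_\omega(U)\,d\nu=\hat\mu\big(\Omega\times(U\times_YU)\big)=0 .
\]

(b) We apply (a) over a larger base, in the spirit of Ledrappier's product argument for the $K$ property \cite{Led}. Let $\mu$ be an ergodic relative equilibrium state with $\mu(\Omega\times U)>0$. Realize $\Pi(\mu)$ as a system $(\Omega',\nu')$ with factor maps $\zeta:\Omega\times X\to\Omega'$ and $\kappa:\Omega'\to\Omega$. The law $\mu'$ of $(\zeta(\omega,x),x)$ is a lift of $\nu'$. Since $\Omega'$ has zero entropy relative to $\Omega$, we have $F(\mu')=F(\mu)=P(\nu)$. The measure $\mu'_z$ is carried by $\{x:\zeta(\kappa z,x)=z\}$.

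Let $\tilde\nu$ be a typical ergodic component of $\nu'\otimes_\nu\nu'$ that is not carried by the diagonal. Both of its marginals equal $\nu'$, and $\tilde\nu$-a.e.\ $(z,z')$ has $\kappa z=\kappa z'$ and $z\ne z'$. Consider the two lifts of $\tilde\nu$ whose fiber measures at $(z,z')$ are $\mu'_z$ and $\mu'_{z'}$. By Lemma \ref{base} both are relative equilibrium states. They are mutually singular, since $\zeta(\kappa z,x)$ equals $z$ under the first and $z'$ under the second. By (a), $\mu'_z(U)\mu'_{z'}(U)=0$ for $\tilde\nu$-a.e.\ $(z,z')$.

Put $B'=\{z:\mu'_z(U)>0\}$, and let $\nu'_\omega$ be the fiber measures of $\nu'$ over $\nu$. Integrating over the components, we see that for a.e.\ $\omega$ the restriction of $\nu'_\omega\times\nu'_\omega$ to $B'\times B'$ is carried by the diagonal. So the restriction of $\nu'_\omega$ to $B'$ is zero or a single atom. Because $\nu'(B')>0$, atoms do occur, and hence $m(\mu)<\infty$. Moreover,
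\[
\mu_\omega(U)=\int\mu'_z(U)\,d\nu'_\omega(z)\le\nu'_\omega(B')\le\frac1{m(\mu)}\qquad\text{a.e.}
\]
By (a), the sets $\{\omega:\mu_\omega(U)>0\}$ belonging to different $\mu$ are disjoint modulo $\nu$. They have positive measure, so there are only countably many, and for a.e.\ $\omega$ the sum in (b) has at most one nonzero term.
\end{proof}

\begin{rem*}
Theorem \ref{main} also holds if, instead of \eqref{log}, $V_n(\phi)\le g(n)$ for a concave nondecreasing $g$ with $\liminf(g(n)-\log n)=-\infty$. In Lemma \ref{key} take $\Lambda=2$. Then $H(q)\ge\log n$, while $C+\E(\log\tau\,|\,D)$ is replaced by $\E(g(\tau)\,|\,D)\le g(4n/\rho)$. It remains to take $n=\lfloor\rho N/4\rfloor$ with $\log N-g(N)$ large. This covers Pavlov's condition on the potential: if $W_n=\max_{k\le n}V_k(\phi)$, then by subadditivity of $V_n$ the function $g(t)=\inf_nW_n(1+t/n)$ is a concave majorant with $g(n)\le2W_n$.
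\end{rem*}

\section{Splitting off a Bernoulli factor}

Theorem \ref{main} says that an ergodic relative equilibrium state charging a junction has completely positive entropy relative to a finite extension of the base. For Bowen potentials on SFT's more is true.

\begin{thm}\label{split}
Let $X$ be an SFT, $\nu$ an ergodic measure on $Y$, and $\phi$ a potential with $V=\sup_nV_n(\phi)<\infty$. Every ergodic relative equilibrium state $\mu$ is isomorphic, over $\Pi(\mu)$, to the direct product of $\Pi(\mu)$ and a Bernoulli shift of entropy $h(\mu|\nu)$. Here $\Pi(\mu)$ is an extension of $(Y,\nu)$ with $m(\mu)\le c_\nu(\pi)$ points in each fiber.
\end{thm}

A Bernoulli shift of entropy zero is understood to be a point.

\begin{cor}\label{bern}
Let $\pi$ be a factor map from an irreducible SFT $X$ onto $Y$, let $\nu$ be the equilibrium state of a H\"older function on $Y$, and let $\phi$ be H\"older. Then the relative equilibrium state $\mu$ of $\phi$ over $\nu$ is isomorphic to the product of a Bernoulli shift and a finite rotation. If $X$ is mixing, then $\mu$ is Bernoulli.
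\end{cor}

\begin{proof}
Yoo \cite{Yoo2} proved that $\mu$ is unique, hence ergodic. He also proved that $\pi=\pi_2\circ\pi_1$, where $\pi_1:X\to\tilde Y$ is a factor map of class degree $1$ onto an irreducible sofic shift and $\pi_2$ is finite-to-one.

As in \cite{Yoo2}, lift $\tilde\nu=\pi_1\mu$ to the minimal right-resolving cover $\tilde X$ of $\tilde Y$. The map $\tilde X\to Y$ is finite-to-one, so it preserves entropy, and the lift is the equilibrium state of a H\"older function on the irreducible SFT $\tilde X$. It is therefore fully supported and isomorphic to the product of a Bernoulli shift and a finite rotation \cite{Bowen}. The rotation is trivial if $X$ is mixing, for then $\tilde Y$ and $\tilde X$ are mixing. The cover is one-to-one over doubly transitive points \cite{LM}, so $\tilde\nu$ has the same properties as its lift.

Now $\mu$ is also a relative equilibrium state for $\pi_1$ over $\tilde\nu$, and $c_{\tilde\nu}(\pi_1)=1$. By Theorem \ref{split}, $\mu$ is the product of $\tilde\nu$ and a Bernoulli shift.
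\end{proof}

To prove Theorem \ref{split} we use the following criterion from Thouvenot's relative isomorphism theory \cite{Thouvenot,Kieffer}. Let $(x_j)$ be a finite-valued process generating an ergodic system, and let $\Pi$ be a factor. Write $\bar d_N$ for the transportation distance between laws of $N$-blocks given by the normalized Hamming metric. If the process is \emph{very weak Bernoulli relative to $\Pi$}, that is, if
\begin{equation}\label{vwb}
\lim_{N\to\infty}\E\,\bar d_N\big(\operatorname{law}(x_{[0,N)}\,|\,\Pi\vee x_{<0}),\ \operatorname{law}(x_{[0,N)}\,|\,\Pi)\big)=0,
\end{equation}
then there is a Bernoulli factor that is independent of $\Pi$ and generates the system together with $\Pi$.

\begin{proof}[Proof of Theorem \ref{split}]
The last assertion is contained in Corollary \ref{sft}, so we need only verify \eqref{vwb} for $\Pi=\Pi(\mu)$. Write $h=h(\mu|\nu)$, and let $\cY$ be the $\sigma$-algebra generated by $\pi$.

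We first compare $\mu$ with a Markov approximation. Fix $n$. For a.e.\ $y$, let $\eta_y$ be the measure under which each block $x_{[kn,(k+1)n]}$ has the same law as under $\mu_y$, and is conditionally independent of $x_{<kn}$ given $x_{kn}$. Since $X$ is $1$-step, $\eta_y$ is carried by $\pi^{-1}y$. The measure $\eta=\int\eta_y\,d\nu$ is $\sigma^n$-invariant, and $\bar\eta=\frac1n\sum_{k=0}^{n-1}\sigma^k\eta$ is a lift of $\nu$. As $\eta$ and $\mu$ give $x_{[0,n)}$ the same law,
\begin{align*}
nF(\bar\eta)&=H_\mu(x_{(0,n]}\,|\,x_0\vee\cY)+\int S_n\phi\,d\eta\\
&\ge H_\mu(x_{(0,n]}\,|\,x_0\vee\cY)+n\int\phi\,d\mu-V .
\end{align*}
Since $F(\bar\eta)\le F(\mu)$ and $\Pi\supset\cY$, it follows that
\begin{equation}\label{excess}
H_\mu(x_{[0,n)}\,|\,\Pi)\le nh+V+\log|A| .
\end{equation}

What remains is a relative version of the classical passage from finite mutual information to the weak Bernoulli property (compare \cite{Bradley}). Consider the conditional mutual information
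\[
J(k,n)=I(x_{[0,n)};x_{<-k}\,|\,\Pi).
\]
The entropy of $\mu$ relative to $\Pi$ is $h$, so $J(0,n)=H_\mu(x_{[0,n)}|\Pi)-nh$. By \eqref{excess}, $J(0,n)$ increases to a finite limit $J_\infty$. For $N\ge n$ the chain rule gives
\begin{align*}
J(k,N)-J(k,n)&=I(x_{[n,N)};x_{<-k}\,|\,\Pi\vee x_{[0,n)})\\
&\le I(x_{[n,N)};x_{<0}\,|\,\Pi\vee x_{[0,n)})\le J_\infty-J(0,n).
\end{align*}
Because $\Pi$ is the relative Pinsker factor, $\bigcap_k(\Pi\vee x_{<-k})=\Pi$. So $J(k,n)\to0$ as $k\to\infty$ for each fixed $n$. Together, these facts show that $\delta_k=\sup_NJ(k,N)$ tends to $0$.

By stationarity and Pinsker's inequality, the conditional laws of $x_{[k,N)}$ given $\Pi\vee x_{<0}$ and given $\Pi$ are at expected total variation distance at most $\sqrt{\delta_k/2}$. The expectation in \eqref{vwb} is therefore at most $k/N+\sqrt{\delta_k/2}$. Let $N\to\infty$ and then $k\to\infty$.
\end{proof}

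We do not know whether Theorem \ref{split} holds under \eqref{log} alone.

\section{Examples}

\begin{ex}\label{threshold}
\emph{The coefficient of $\log n$ is optimal.}
This is a variant of Hofbauer's construction \cite{Hofbauer}. Let $X=\{0,1\}^\Z$ and let $Y$ be a point, so that $X$ itself is a junction and the class degree is $1$. Fix $\varepsilon>0$. Put $a_k=\frac1k+\frac{1+\varepsilon}{k\log k}$ for $k\ge2$, $a_1=a_2$ and $a_\infty=0$. Then
\[
g(n):=a_1+\dots+a_n=\log n+(1+\varepsilon)\log\log n+O(1),\qquad\sum_ne^{-g(n)}<\infty .
\]
Let $O\subset X$ be any finite union of periodic orbits in which both symbols appear. Choose $d$ so that a point $x\in O$ is determined by $x_{[0,d)}$. Define
\[
k(x)=\sup\{k:x_{[0,k)}\in\cL(O)\},\qquad\phi(x)=-a_{k(x)}-B\,1_{\{k(x)\le d\}},
\]
where $B\ge0$ is so large that $|O|\sum_ke^{-B+g(d)-g(k)}\le1$.

If $x$ and $x'$ agree on $[0,j)$, then $k(x)$ and $k(x')$ are either equal or both at least $j$. So $\phi$ is continuous and $V_n(\phi)\le g(n)+Bd$.

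If $k(x)=k<\infty$, then $k(\sigma^ix)=k-i$ for $0\le i\le k-d$. Whether or not $k\ge d$, it follows that $S_k\phi(x)\le-B+g(d)-g(k)$. Cut each $n$-block from the left into maximal words of $\cL(O)$, and bound $S_n\phi$ using this estimate on every piece but the last, and $\phi\le0$ on the last. There are at most $n|O|$ choices for the last piece. By the choice of $B$, the sequences of earlier pieces with any given total length have total weight at most $1$. So the $n$'th partition sum is at most $n|O|$, and the pressure is at most $0$.

Since $\phi$ vanishes on $O$, every orbit in $O$ carries an equilibrium state. Thus both parts of Theorem \ref{main} fail, and the number of ergodic equilibrium states can be made as large as we like. We have not determined where, between $\log n+O(1)$ and $\log n+(1+\varepsilon)\log\log n$, the failure begins.
\end{ex}

\begin{ex}\label{attained}
\emph{The class degree is always attained.}
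We prove the following statement.

\smallskip
\emph{If $\pi$ is a factor map from an irreducible SFT $X$ onto an infinite subshift $Y$, then there is a fully supported ergodic measure $\nu$ on $Y$ with exactly $c(\pi)$ ergodic relatively maximal lifts.}
\smallskip

We will build $\nu$ by concatenating words at random so that each fiber falls into $c(\pi)$ separate parts, and then tune the probabilities until all the parts have the same entropy.

Fix a transition block $(W,k,M)$ with $|M|=c(\pi)$. We use the following results of Allahbakhshi, Hong and Jung \cite{AHJ}. Each preimage of $W$ is routable through exactly one symbol of $M$, which we call its \emph{label}. The fiber over a point $y$ with dense forward orbit splits into $c(\pi)$ classes, and points in different classes disagree at every coordinate. At each occurrence of $W$ in such a $y$, the label is constant on each class and defines a bijection from the classes to $M$. Recall also, from the proof of Corollary \ref{sft}, that two paths with the same label over an occurrence of $W$ can be \emph{glued} there, without changing the label or any symbol outside that occurrence.

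\emph{Loops.}
A \emph{loop} is a word $s$ that begins with $W$ and satisfies $sW\in\cL(Y)$. A preimage of $sW$ has an initial label $a$ and a final label $b$. The pairs $(a,b)$ that occur form the graph of a permutation $\gamma_s$ of $M$. To see this, place $sW$ in a point $y$ with dense forward orbit. The classes over $y$ define a permutation all of whose pairs occur. A preimage with any other pair could be glued at its two ends to points of two different classes, giving a point that shares coordinates with both, which is impossible.

Gluing also shows that if $s$ and $t$ are loops, then so is $st$, and $\gamma_{st}=\gamma_t\gamma_s$. So the permutations $\gamma_s$ form a group $\Gamma$, which is transitive on $M$ because $X$ is irreducible. Let $\cS$ be the set of loops with $\gamma_s=\mathrm{id}$. Every word of $Y$ occurs in a loop, and hence, taking a power, in a member of $\cS$.

Let $z_a(s)$ be the logarithm of the number of preimages of $sW$ with initial label $a$, and put $C_0=2|W|\log|A|$. A preimage of $stW$ is determined by its parts over $sW$ and $tW$, and gluing is at most $|A|^{2|W|}$-to-one. Thus
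\begin{equation}\label{add}
0\le z_a(s)+z_{\gamma_sa}(t)-z_a(st)\le C_0 .
\end{equation}
For $s\in\cS$, the limit $\bar z(s)=\lim_jz(s^j)/j\in\R^M$ therefore exists and is within $C_0$ of $z(s)$ in the supremum norm.

Let brackets denote classes in $\R^M/\R(1,\dots,1)$, with the quotient norm. Let $\cD$ be the closed convex cone generated by the vectors $[\bar z(s)]$, $s\in\cS$. If $s\in\cS$ and $t,t'$ are loops with $\gamma_t=\gamma$ and $\gamma_{t'}=\gamma^{-1}$, then $ts^jt'\in\cS$, and $\bar z_a(ts^jt')/j\to\bar z_{\gamma a}(s)$ by \eqref{add}. So $\cD$ is invariant under $\Gamma$. By transitivity, the $\Gamma$-translates of any class add up to $0$. Hence $-\cD\subset\cD$, and $\cD$ is a linear subspace.

A dense convex cone in a finite-dimensional space is the whole space. So there are $t_1,\dots,t_J\in\cS$ such that the convex hull of the $[\bar z(t_i)]$ contains a neighborhood of $0$ in $\cD$. Replace the $t_i$ by their $j$'th powers for a large $j$. The hull then contains the closed ball $\mathcal B\subset\cD$ of radius $2C_0+1$ about $0$. Also, the subshift $Y_0$ of all concatenations of the $t_i$ then has entropy less than that of $Y$, which is positive because $Y$ is infinite, irreducible and sofic. Triangulating the hull, choose probability vectors $q^v$ on $\{t_1,\dots,t_J\}$, depending continuously on $v\in\mathcal B$, with $\sum_iq^v(t_i)[\bar z(t_i)]=v$.

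\emph{A marker.}
Choose $e\in\cS\setminus\cL(Y_0)$, and put $w=t_1^je\,t_1^j\in\cS$, where now $j|t_1|\ge2|e|$. In a concatenation of $t_i$'s and a single copy of $w$, the word $w$ occurs only once. Indeed, the middle $e$ of a second occurrence would have to overlap the middle $e$ of the given one. Then $w$ would have a period less than $|e|$, and so $e$ would occur in $t_1^j$, contrary to its choice.

\emph{The measure.}
Fix a probability vector $q^*$ on $\cS$ with all entries positive and finite mean length. For small $\varepsilon>0$ and $v\in\mathcal B$, let $(s_j)_{j\in\Z}$ be independent loops with law
\[
(1-\varepsilon-\varepsilon^2)\,q^v+\varepsilon\,\delta_w+\varepsilon^2q^* .
\]
In their concatenation, the mean number per loop of occurrences of $w$ that begin at a loop boundary is at least $\varepsilon$. Any other occurrence meets either a loop outside $\{t_1,\dots,t_J,w\}$ or two loops equal to $w$. The mean number of these per loop is $O(\varepsilon^2)$, uniformly in $v$. So for small $\varepsilon$, more than half of the occurrences of $w$ begin at a boundary.

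Let $\Psi(v)=\lim_j\frac1j\E\,z(s_1\cdots s_j)\in\R^M$. By \eqref{add} the $j$'th term is within $C_0/j$ of the limit, so $\Psi$ is continuous. Since $z$ is within $C_0$ of $\bar z$ on $\cS$, we have $[\Psi(v)]\in\cD$ and
\[
\|[\Psi(v)]-v\|\le2C_0+O(\varepsilon)
\]
uniformly in $v$. For small $\varepsilon$, then, $v\mapsto v-[\Psi(v)]$ maps $\mathcal B$ continuously into itself. By Brouwer's theorem there is a $v$ with $[\Psi(v)]=0$, that is, with all the coordinates $\Psi_a(v)$ equal.

Fix this $\varepsilon$ and $v$. Let $(\Omega,\nu')$ be the stationary version of the concatenation, with the loop boundaries marked. It is a tower over a Bernoulli shift, so it is an ergodic base. Its image $\nu$ on $Y$ is ergodic and fully supported.

\emph{The lifts.}
Since every $\gamma_{s_j}$ is the identity, a point of $\pi^{-1}y(\omega)$ has the same label at all boundaries. So the fiber is the disjoint union of compact sets $X_a(\omega)$, $a\in M$, with $\sigma X_a(\omega)=X_a(\theta\omega)$. They are nonempty by compactness. By gluing, the logarithm of the number of blocks that $X_a(\omega)$ shows over $s_1\cdots s_jW$ is within $C_0$ of $z_a(s_1\cdots s_j)$. By the subadditive ergodic theorem, the exponential growth rate of the number of $n$-blocks of $X_a(\omega)$ is therefore a.e.\ equal to $\Psi_a(v)/\E|s_1|$, which does not depend on $a$.

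By the variational principle for random subshifts \cite{Kifer}, this growth rate is the supremum of the relative entropies of lifts of $\nu'$ carried by the sets $X_a(\omega)$. By upper semicontinuity and ergodic decomposition, the supremum is attained by an ergodic lift $\mu'_a$. Every ergodic lift of $\nu'$ is carried by one of the families $X_a$, so all the $\mu'_a$ are relatively maximal. By Lemma \ref{base}, their projections $\mu_a$ to $X$ are ergodic and relatively maximal over $\nu$.

Finally, under $\mu_a$ conditioned on $\pi^{-1}[w]$, the label at time $0$ equals $a$ with probability greater than $1/2$. So the $c(\pi)$ measures $\mu_a$ are distinct, and by Corollary \ref{sft} there are no others.
\end{ex}

\end{document}
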